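# Direct Detection of Wino- and Higgsino-like Dark Matter at Two-Loop Level in the Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy electroweak multiplet scatters on nucleons through weak-boson loops. The amplitude is known at next-to-leading order in QCD, but only at lowest order in the weak coupling $\alpha_2$. We calculate the complete two-loop weak corrections to the scalar and twist-2 operators of the $u,d,s,c$ quarks. We neglect the hypercharge coupling in the correction and keep the full Higgs and top mass dependence. For every multiplet of zero hypercharge, the scalar coefficient is reduced by 1.8% and the twist-2 coefficient by 1.0% in the $G_F$ scheme. These terms lower the wino-proton cross section by 5%. The corresponding correction to the gluon operator is of three-loop order and is not calculated.

## 1 Introduction

The neutral component of a heavy $SU(2)$ multiplet is one of the simplest dark matter candidates. The wino and the Higgsino are examples in supersymmetric models, and larger multiplets appear in minimal dark matter [1]. When mixing with other states is small, the scattering on nucleons is fixed by Standard Model parameters. It therefore gives a definite target for direct searches.

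Hisano, Matsumoto, Nojiri and Saito found that the one-loop amplitude survives in the heavy-mass limit, and that its scalar and twist-2 parts partly cancel [2]. The lowest-order calculation was later corrected and completed with the gluon operators [3,4]. QCD corrections [4,5], power corrections [6] and one-loop effects of neutralino mixing [7] have since been added. For a heavy wino, Ref. [5] obtains $\sigma_{\rm SI}=2.3\times10^{-47}\,{\rm cm}^2$.

In all these works the pure-multiplet amplitude is of order $\alpha_2^2$. Higher weak orders are known for the mass splitting [8] and for annihilation [9], but to our knowledge not for scattering. They are of interest because the cancellation amplifies any correction.

In this paper we obtain the $O(\alpha_2^3)$ coefficients of the light-quark operators. The two-loop terms are proportional to $j(j+1)$, where $j$ is the isospin. They can thus be extracted at large $j$, where they are one-loop effects in a classical field. We borrow this expansion from studies of spin impurities and Wilson lines [10], and combine it with the background field method [11] and the Higgs low-energy theorem [12].

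Section 2 defines the coefficients, and Section 3 sets up the expansion. The corrections are derived in Section 4 and evaluated in Section 5. Section 6 gives our conclusions. The integrals and the Higgsino case are in the Appendices.

## 2 Effective Lagrangian for the scattering

For dark matter at rest with number density $\chi^\dagger\chi$, the spin-independent interaction is

$$
{\cal L}=\frac{\pi\alpha_2^2}{m_W^3}\,\chi^\dagger\chi\sum_q\left[c_q^{(0)}m_q\bar qq+c_q^{(2)}{\cal O}^q_{00}\right]+\text{gluon terms},\tag{1}
$$

where ${\cal O}^q_{\mu\nu}$ is the traceless quark energy-momentum tensor. We define $g^2=4\pi\alpha_2=4\sqrt2G_Fm_W^2$, use pole masses, and set

$$
a=\frac{\alpha_2}{4\pi},\qquad H=\frac{m_h^2}{m_W^2},\qquad T=\frac{m_t^2}{m_W^2},\qquad C=j(j+1).
$$

For hypercharge $Y=0$ and $q=u,d,s,c$ we write

$$
c_q^{(0)}=-\frac{C}{2H}(1+a\delta_0),\qquad c_q^{(2)}=\frac C3(1+a\delta_2).\tag{2}
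$$

The lowest-order terms are those of Refs. [3,4]. Our task is to find $\delta_0$ and $\delta_2$.

We work at leading power in $m_W/m_\chi$. In the correction we set $g'=0$, and neglect $\alpha_s$ and mixing with the third generation. Light-quark masses are kept to first order.

From now on $m_W=1$, the metric is Euclidean, and $u$ is the unit time vector. Static momenta have $k_4=0$ and $K=k^2$. We define

$$
\langle f\rangle=\frac4\pi\int_0^\infty\frac{dk\,f(K)}{(1+K)^2},\qquad F(K)=\int_0^1dz\,\ln[1+z(1-z)K],\qquad\kappa=\frac\pi{\sqrt3}.
$$

Power divergences are dropped, as in dimensional regularization.

For a loop momentum $r$ we put $r'=r+k$, $\omega=r_4$, $R=r^2$, $\int_r=\int d^4r/\pi^2$, and

$$
D=\frac1{R+1},\qquad D_h=\frac1{R+H},\qquad N=\frac DR,\qquad n=2\omega^2-r\cdot r'.
$$

A prime means $r\to r'$.

## 3 The heavy multiplet as a classical source

### 3.1 Dependence on the representation

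The heavy particle is a static Wilson line with generators $I^a$. At $g'=0$ the bosonic diagrams respect custodial $SU(2)$, and the quark bilinear has isospin 0 or 1. The isospin-1 part multiplies $I^3$, which has no diagonal element in a self-conjugate state. We may therefore average over the quark doublet.

At two loops at most four generators occur. Their invariant products are

$$
I^aI^a=C,\qquad \epsilon^{abc}I^aI^bI^c=iC,\qquad I^aI^bI^aI^b=C(C-1),\qquad C^2.
$$

The $C^2$ terms are iterations of the self-energy and cancel by non-abelian exponentiation [13].

Closed fermion loops enter only as insertions in the lowest-order diagrams. For $Y=0$ these diagrams contain $W^\pm$ alone, so we use the $W^\pm$ self-energy for all three gauge fields. The whole correction is then proportional to $C$, and it suffices to compute its $j^2$ term.

### 3.2 Feynman rules

We take the highest-weight state and write $I^3=j-b^\dagger b$ and $I^+\simeq\sqrt{2j}\,b$. The line generates the field

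$$
A(k)\equiv gW_4^3(k)=\frac J{K+1},\qquad J=ig^2j.
$$

At fixed $g^2j$, each loop around this background costs a factor $g^2$. The required $g^6j^2$ terms are hence the one-loop terms of second order in $A$.

We use the background Feynman gauge, with the background Higgs field included in the gauge-fixing term. The $W$, Goldstone and ghost masses then all equal 1 in the vacuum.

The oscillator $b$ couples to the quantum field through $g\sqrt j\,(W_4^+b+W_4^-b^\dagger)$. Integrating it out adds a contact term to the action,

$$
\frac{J\,|W^+_4(\omega,{\bf x}=0)|^2}{\omega-A({\bf x}=0)}.
$$

We expand this in $A$ and use $J=(K+1)A(k)$. A $W^+$ going from $(r,\alpha)$ to $(r',\beta)$ then has the vertex $AV_{\alpha\beta}$, with

$$
V_{\alpha\beta}=2\omega\delta_{\alpha\beta}+2(u_\alpha k_\beta-k_\alpha u_\beta)-\frac{K+1}{\omega}u_\alpha u_\beta .\tag{3}
$$

The seagull vertex is $-A^2[\delta_{\alpha\beta}+(K+1)u_\alpha u_\beta/\omega^2]$.

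The $i0$ prescription in $1/\omega$ is opposite for $W^+$ and $W^-$. After the isospin average, $1/\omega$ is a principal value and $1/\omega^2$ a finite part. The contact term is needed for the Ward identity

$$
r_\alpha V_{\alpha\beta}=2\omega r'_\beta-(R'-R+1)u_\beta .\tag{4}
$$

The scalars couple to $A$ as an ordinary doublet. They also mix with the quantum gauge field $w^a_\mu$ through $A(w_4^3h-w_4^1G^2+w_4^2G^1)$.

### 3.3 Lowest order

Let $S(p)=\not{p}/p^2$. The inverse propagator of a left-handed quark changes by

$$
-\frac i4\int\frac{d^3k}{(2\pi)^3}\,A(k)A(-k)\,{\cal T},\qquad {\cal T}_0=\gamma_4S(p+k)\gamma_4 .
$$

After the $k$ integral, the term linear in $p$ contains only $\gamma_4p_4$ and $\not p$. It is fixed by two projections at $p=0$:

$$
P_4=\frac{\partial}{\partial p_4}\tfrac14{\rm tr}\,\gamma_4{\cal T},\qquad P_t=\frac{\partial}{\partial p_\mu}\tfrac14{\rm tr}\,\gamma_\mu{\cal T}.
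$$

The traceless part gives the twist-2 operator, and the trace gives $m_q\bar qq$ by the equation of motion. Adding chirality-flipping terms ${\cal T}\supset i\,m_qU$ and replacing $j^2$ by $C$, we have

$$
c^{(2)}=\frac C3\langle K(P_4-\tfrac14P_t)\rangle,\qquad c^{(0)}_{\rm box}=\frac C2\langle K(U+\tfrac18P_t)\rangle.\tag{5}
$$

At lowest order $P_4=1/K$ and $P_t=U=0$.

Higgs exchange follows from the energy $E(\phi)$ of the line in a constant Higgs field $\phi$. With $V$ the effective potential, the shift of the Hamiltonian is

$$
\delta{\cal H}=-\frac{E'(\phi)\,m_q'(\phi)}{V''(\phi)}\,\chi^\dagger\chi\,\bar qq .\tag{6}
$$

The lowest-order energy is $E_0=-\alpha_2Cm_W/2$. Equations (5) and (6) reproduce the leading terms of Eq. (2).

## 4 Scattering induced by the two-loop effective action

### 4.1 Correction to the classical field

The terms of the one-loop determinant linear in the contact interaction are proportional to $\int_r(D^2-DD')=F$. They multiply the source by $1+2aF$. The quadratic term is proportional to $\int d\omega\,(\omega^2+1)^{1-2\epsilon}/\omega^2$, which vanishes as $d=4-2\epsilon\to4$.

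The remaining terms form the background-field self-energy $a\Pi(K)$. Let $\Delta_{xy}=(1-z)x+zy+z(1-z)K$ and $f(x)=x(\ln x-1)$, and define

$$
\ell(x,y)=\int_0^1dz\ln\Delta_{xy},\qquad \beta(x,y)=\frac{f(x)+f(y)}2-\int_0^1dz\,f(\Delta_{xy}).
$$

For a Goldstone mass squared $\zeta$, equal to 1 in the vacuum, the bosonic part is

$$
\Pi=4\beta(1,1)+\tfrac12\beta(\zeta,\zeta)+\tfrac12\beta(H,\zeta)+8K\ell(1,1)+2\ell(1,\zeta)+\ell(1,H).\tag{7}
$$

This is the $\overline{\rm MS}$ expression at $\mu=m_W$, up to a term linear in $K$ that drops out below. Put $\hat\Pi=[\Pi(K)-\Pi(0)]/K$. The $H$-independent terms give $\hat\Pi=(29/4-1/K)F+\text{const}$.

Fermion loops give

$$
\hat\Pi(K)-{\rm Re}\,\hat\Pi(-1)=(K+1)\int\frac{ds\,\sigma(s)}{(s-1)(s+K)}.
$$

Here $\sigma=-1/3$ for each of the nine massless doublets. For the $t$-$b$ loop, $\sigma_t=-(1-T/s)^2(1+T/2s)\,\theta(s-T)$.

In muon decay the vertex and wave-function corrections cancel in this gauge. The boxes give a factor $1+5a/2$, the $g'\to0$ limit of the standard result [14]. Eliminating the bare parameters in favour of $G_F$ and $m_W$, we find

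$$
A=\frac J{K+1}[1+a(\delta_W+2F)],\qquad \delta_W=-\frac52-\frac{K}{K+1}[\hat\Pi(K)-{\rm Re}\,\hat\Pi(-1)].\tag{8}
$$

The energy contains two source vertices, so

$$
E=E_0(1+a\varepsilon_E),\qquad\varepsilon_E=-\tfrac12\langle K(K+1)(\delta_W+4F)\rangle .\tag{9}
$$

Table 1 lists the contributions. Decimal values throughout use $H=2.427$ and $T=4.612$.

| Term $f$ in $\delta_W+4F$ | $\langle f\rangle$ | Contribution to $\varepsilon_E$ |
|---|---|---|
| Muon-decay boxes | $-5/2$ | $-5/2$ |
| $H$-independent boson loops | $4\pi-\frac{19}2-\frac{103}{48}\kappa$ | $\frac{193}8\kappa-\frac{41}4$ |
| Higgs loops | $0.008$ | $-0.293$ |
| Massless doublets | $0$ | $3$ |
| $t$-$b$ loop | $0.059$ | $-9.276$ |
| $4F$ | $16\pi-16-\frac{56}3\kappa$ | $-8-8\kappa$ |

*Table 1: Corrections to the classical field and to the energy.*

The two $t$-$b$ entries are

$$
\int\frac{ds\,|\sigma_t|}{(s-1)(1+\sqrt s)^2},\qquad-\frac{24}5\sqrt T+\int\frac{ds\,|\sigma_t|\,(1+2\sqrt s)}{\sqrt s\,(1+\sqrt s)(s-1)}.\tag{10}
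$$

### 4.2 Box diagrams

We give all corrections to ${\cal T}$ in units of $a$.

**Abelian diagrams.** When both factors of $A$ attach to the quark, the diagrams are those of QED with a massive photon. The self-energies, the two vertices and the box have isospin weights $3/4$, $-1/4$ and $3/4$.

Let $\tau=\min(R,K)/\max(R,K)$, and let $\{x;y\}$ mean $x$ for $R<K$ and $y$ for $R>K$. Define $Q=\int_0^\infty dR\,D^2\{\frac23\tau^2;\,2-\frac43\tau\}$. The angular integrals give, before weighting,

$$
\begin{aligned}
\text{self-energies:}\quad&KP_4=\textstyle\int dR\,D\{(1-\tau)^2;0\},\qquad P_t=-2\,\partial_K(KP_4),\\
\text{vertices:}\quad&KP_4=-\textstyle\int dR\left[D\{2-\frac23\tau^2;\frac43\tau\}+2KD^2\{\tau-\tau^2+\frac13\tau^3;\frac13\}\right],\qquad P_t=2Q,\\
\text{box:}\quad&P_4=\textstyle\int dR\,D^2\{\frac13\tau+\frac13\tau^2-\frac15\tau^3;\,1-\frac23\tau+\frac2{15}\tau^2\},\qquad P_t=Q.
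\end{aligned}\tag{11}
$$

The divergent parts of the self-energies and vertices have been subtracted at $K=0$. The subtractions cancel against that of the non-abelian vertex, since $-\frac34-\frac14+1=0$.

**Non-abelian vertex.** One $\gamma_4$ in ${\cal T}_0$ is replaced by $\int_r\gamma_\beta S(p-r)\gamma_\alpha V_{\alpha\beta}DD'$. The two such diagrams give

$$
\begin{aligned}
KP_4&=2\int_rND'\Big[4\omega^2+K+1+(8\omega^2-2K-2)\frac{r\cdot k}R\Big],\\
KP_t&=-8\int_rND'\Big[(K+1)\frac{r\cdot k}R+2K\Big(1-\frac{2\omega^2}R\Big)\Big].
\end{aligned}\tag{12}
$$

The $4\omega^2$ term is subtracted at $K=0$.

**Mixed box.** With one $A$ on the quark and one on the $W$,

$$
{\cal T}=-\int_r\gamma_\beta S(p-r')\gamma_4S(p-r)\gamma_\alpha V_{\alpha\beta}DD' .
$$

We shift $p$ into the $W$ lines and use the symmetry $r\leftrightarrow-r'$. This gives

$$
\begin{aligned}
P_4&=\int_rNN'n\left[4-16\omega^2D-(K+1)(\omega^{-2}+4D)\right],\\
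P_t&=\int_rNN'\left\{n\left[4-(K+1)(\omega^{-2}+8D)\right]-16\omega^2D(R+2K)+4(K+1)RD\right\}.
\end{aligned}\tag{13}
$$

**$WW$ box.** With both factors of $A$ on the boson line, including mixing into Goldstone and Higgs bosons,

$$
{\cal T}=2\int_r\gamma_\beta S(p-r)\gamma_\alpha D^2\Big[VV^TD'-\delta+uu\Big(D'+\frac{D_h'}2-\frac{K+1}{\omega^2}\Big)\Big]_{\alpha\beta},
$$

$$
VV^T=4\omega^2\delta+4kk+\Big[\frac{(K+1)^2}{\omega^2}-4\Big]uu+\frac{2(K+1)}\omega(ku+uk).
$$

Using Eq. (4) to simplify the trace, we obtain

$$
\begin{aligned}
P_4&=2\int_rND\Big\{\Big(1-\frac{2\omega^2}R\Big)\Big[2-(8\omega^2+4K+3)D'+\frac{X}{\omega^2}+\frac{D'_h}2\Big]-8(K+1)\frac{r\cdot k}RD'\Big\},\\
P_t&=-8\int_rN^2\left[R^2D'-2R+(4R-3)\omega^2D'+\tfrac12\omega^2D_h'\right],
\end{aligned}\tag{14}
$$

where $X=(K+1)^2D'-(K+1)$.

The averages follow from Appendix A and are collected in Table 2.

| Diagrams | $\langle KP_4\rangle$ | $\langle KP_t\rangle$ |
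|---|---|---|
| Abelian, weighted | $\frac{127}{180}$ | $16\ln2-\frac{67}6$ |
| Non-abelian vertex | $\frac{130}9-\frac83\pi-8\kappa+16\ln2$ | $32\ln2-\frac{32}3\kappa-\frac{16}3$ |
| Mixed box | $4\kappa+16\ln2-\frac{913}{45}$ | $\frac83\kappa+32\ln2-\frac{88}3$ |
| $WW$ box without $D'_h$ | $\frac{70}9\kappa-\frac{512}{45}$ | $\frac{292}9\kappa-48\ln2-\frac{38}3$ |
| $D_h'$ terms | $0.060$ | $-0.115$ |

*Table 2: Averages of the forward quark amplitude.*

**Yukawa diagrams.** At first order in $m_q$, the quark can emit a scalar that mixes into a $W$. The second $A$ attaches to the internal quark, the $W$, the scalar, or the outgoing left-handed quark. In that order,

$$
\begin{aligned}
U=\int_r\Big[&-\frac{nN'(D_h-2D)}{2R}+2NDD'(2\omega^2-2r\cdot k-K-1)\\
&-\omega^2ND(D'_h-2D')-\frac{r\cdot k\,(D_h+2D)D'}{2KR}\Big].
\end{aligned}\tag{15}
$$

The terms without a Higgs propagator give $\langle KU\rangle=31/6-31\kappa/9$. Combining with Table 2,

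$$
\langle K(U+\tfrac18P_t)\rangle=4\ln2-\frac{7\kappa}{18}-\frac{103}{48}+0.011=-0.068,\tag{16}
$$

where $0.011$ comes from the Higgs lines.

### 4.3 Higgs exchange

Our gauge fixing depends on $\phi$, so the low-energy theorem (6) holds including loops [12]. We correct its three factors in turn.

**The energy.** Under $\phi\,\partial_\phi$ all squared masses scale as $\phi^2$, except that $H$ and $\zeta$ each receive an additional shift $H$.

The scaling part follows from dimensional analysis and the renormalization group. We have $E_0\propto g^3\phi$ and, in this gauge,

$$
\frac{d\ln g}{d\ln\mu}=-\frac{19}6a,\qquad\frac{d\ln\phi}{d\ln\mu}=\Big(3-\frac32T\Big)a.
$$

The additional shifts act on Eq. (7). Hence

$$
\frac{\phi E'}{E_0}=1+a\Big(\varepsilon_E-\frac{13}2-\frac32T+\varepsilon_D\Big),\tag{17}
$$

$$
\varepsilon_D=\frac H2\langle K(\partial_H+\partial_\zeta)\Pi\rangle=\frac H2\Big[\frac43-\frac{7\kappa}9+\frac{\ln H}4+\big\langle K(\partial_H-\tfrac12)\ell(1,H)\big\rangle\Big].
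$$

**The quark mass.** The left-handed self-energy multiplies $m_q$ by $1+\frac38a\ln(m_W^2(\phi)/\mu^2)$, up to a constant. Therefore $\phi m_q'/m_q=1+3a/4$.

**The potential.** We express $V''$ through the Higgs pole mass and $\phi$ through $G_F$:

$$
\phi^2V''=\frac{m_h^2}{\sqrt2G_F}(1+a\varepsilon_V),\qquad\varepsilon_V=\hat\Pi_h(-H)-\Pi(0)+\frac52 .
$$

Here $\hat\Pi_h$ is defined from the Higgs self-energy in the same way as $\hat\Pi$. The one-loop functions are

$$
\begin{aligned}
\hat\Pi_h(-H)&=-\frac{3(H^2-4H+12)}{8H}F(-H)-\frac{9H}8F(-1)+\frac{3T}2\Big[\Big(\frac{4T}H-1\Big)F\Big(-\frac HT\Big)-\ln T\Big],\\
\Pi(0)&=\frac{H-7}8+\frac{3H\ln H}{4(H-1)}+\frac{3T}2\Big(\frac12-\ln T\Big).
\end{aligned}\tag{18}
$$

Their ultraviolet poles cancel in $\varepsilon_V$.

### 4.4 Result and checks

From Eqs. (5) and (8), $\delta_2=\langle K(P_4-\frac14P_t)+2\delta_W+4F\rangle$. Tables 1 and 2 give

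$$
\boxed{\delta_2=\frac{64\pi}3-\frac{607\pi}{24\sqrt3}+24\ln2-\frac{5027}{120}+\Big\langle K\!\int_rND\Big(1-\frac{\omega^2}R\Big)D_h'+2\delta_W^{h}+2\delta_W^{t}\Big\rangle}\tag{19}
$$

where $\delta_W^h$ and $\delta_W^t$ are the Higgs and $t$-$b$ terms of Eq. (8). The scalar correction is

$$
\boxed{\delta_0=\varepsilon_E+\varepsilon_D-\varepsilon_V-\frac{23}4-\frac32T-H\langle K(U+\tfrac18P_t)\rangle}\tag{20}
$$

Both are finite and independent of $j$. The ingredients pass the following checks.

1. **QCD limit.** The unweighted abelian diagrams give $K(P_4-P_t/4)\to-\frac83\ln K+\frac19$ at large $K$. The $\overline{\rm MS}$ operator matrix element with a massive gluon is $-\frac89$. Subtracting it leaves the constant 1. This agrees with $c_2+c_L/2=\frac13+\frac23$ from the deep-inelastic coefficients used in Ref. [5], in units of $C_F\alpha_s/4\pi$.

2. **Constant background.** Without the contact and scalar-mixing terms, the mixed and $WW$ boxes give $(P_4,P_t)=(-2,-4)$ and $(2,4)$ at $K=0$. They cancel, as the Ward identity requires.

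3. **Neutrino charge radius.** For a neutral external fermion, the two vertex functions combine into the known factor $3-2\ln(m_\ell^2/m_W^2)$ [15].

4. **Neutrino in an external field.** The same reduced boxes, weighted for a neutral fermion, give $P_4-P_t/4=K(\frac{35}{18}-\frac23\ln K)$ at small $K$. Restoring the lepton mass in the soft loop adds $K[\frac23\ln(K/m_\ell^2)-\frac{13}9]$. The sum is $\frac K2[\frac43\ln(m_W^2/m_\ell^2)+1]$, in agreement with Ref. [16], including the constant.

5. **Heavy top.** The terms linear in $T$ give $1+aT/4$ for Higgs exchange. This is the product of the known factors $1-5aT/8$ and $1+7aT/8$ for the $hWW$ and $hq\bar q$ couplings [12].

We know of no published result against which to compare the contact terms in the boxes.

## 5 Numerical results

We take $m_W=80.37$ GeV, $m_h=125.2$ GeV and $m_t=172.6$ GeV, so that $a=2.70\times10^{-3}$. The Higgs integrals were evaluated by hand with a six-point Gauss rule, and the top integrals by series expansion. We quote the totals to two decimals.

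The closed-form part of Eq. (19) is $-4.110$. The three remaining terms are $0.088$, $0.016$ and $0.117$. In Eq. (20) we have $\varepsilon_E=1.928$, $\varepsilon_D=-0.539$ and $\varepsilon_V=-4.533$. The totals are:

| | Bosonic | Fermion loops | Total | $a\delta$ |
|---|---|---|---|---|
| $\delta_0$ | $-13.08$ | $+6.50$ | $-6.58$ | $-1.8\%$ |
| $\delta_2$ | $-4.01$ | $+0.12$ | $-3.89$ | $-1.0\%$ |

Fermion loops alone would give the wrong sign for both corrections.

For the wino we write the proton amplitude as $(\pi\alpha_2^2m_p/m_W^3)\hat M$. The cross section of Ref. [5] corresponds to $\hat M\simeq0.070$.

The matrix elements of Ref. [5] give $\sum(q(2)+\bar q(2))=0.503$ and $\sum f_{Tq}=0.125$ for $q=u,d,s,c$. We use the lowest-order value $f_{Tc}=0.070$. At lowest order these quarks contribute $0.252$ through the twist-2 operator and $-0.052$ through the scalar operator. The bottom and gluon operators contribute $-0.131$.

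Let $\rho_g$ be the relative weak correction to this last term, which we have not calculated. Then

$$
\Delta\hat M=-0.0026+0.0009-0.131\rho_g,\qquad\frac{\Delta\sigma_{\rm SI}}{\sigma_{\rm SI}}\simeq-4.9\%-3.7\rho_g .\tag{21}
$$

The same relative shift applies to all $Y=0$ multiplets.

If $|\rho_g|\le2\%$, as the size of the quark corrections suggests, the shift lies between $-12\%$ and $+3\%$. This range is an estimate and not a bound.

## 6 Conclusion and discussion

We have extended the scalar and twist-2 light-quark amplitudes from one to two loops in the weak coupling. Equations (19) and (20) contain all gauge, Higgs and fermion-loop diagrams at $g'=0$. The two corrections have the same sign. They therefore partly offset each other in the nucleon amplitude, and they do not upset the known cancellation.

The cross section is not yet complete at next-to-leading electroweak order. The gluon coefficient requires three loops, and the bottom coefficients require the boxes with a massive top quark.

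Terms of order $g'^2$ are also missing, and they need not be smaller than those found here. An example is the logarithm of the chargino-neutralino mass splitting in Ref. [2]. At parton level it amounts to about $-2\%$ of the wino twist-2 coefficient.

## Appendix A: Integrals

Partial fractions in $R$ and $R'$ reduce each loop to two-point functions. The finite part is handled by $\int_r\omega^{-2}(R+\Delta)^{-m}=-2m\int_r(R+\Delta)^{-m-1}$.

After one Feynman parameter the denominators have the form $\Delta=x^2+y^2K$. The $k$ integrals are

$$
\Big\langle\frac K\Delta\Big\rangle=\frac1{(x+y)^2},\qquad\langle\ln\Delta\rangle=2\ln(x+y)-\frac{2y}{x+y},
$$

$$
\langle(1+K)\ln\Delta\rangle=4\ln(x+y),\qquad\langle(1+K)^2K^m\ln\Delta\rangle=\frac{4(-1)^m}{2m+1}\Big(\frac xy\Big)^{2m+1}.
$$

The last formula is used with $\ln x^2$ subtracted when $m<0$. In particular,

$$
\langle F\rangle=4\pi-4-\tfrac{14}3\kappa,\qquad\langle KF\rangle=\tfrac23\kappa,\qquad\langle K^2F\rangle=4+\tfrac{10}3\kappa .
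$$

For example, $\int_rND'=F+2-(1+1/K)\ln(1+K)$ gives the second entry below. Each entry is $\langle\int_r(\cdots)\rangle$.

| Integrand | Value |
|---|---|
| $\omega^2ND'$, subtracted at $K=0$ | $\frac{103}{72}+\frac32\kappa-\frac43\pi$ |
| $(K+1)ND'$ | $4\pi-4-4\kappa$ |
| $\omega^2\,r\cdot k\,ND'/R$ | $\frac7{16}-\frac14\kappa$ |
| $(K+1)\,r\cdot k\,ND'/R$ | $2\kappa-1-4\ln2$ |
| $KND'(1-2\omega^2/R)$ | $\frac56-\frac13\kappa$ |
| $KnNN'$ | $\frac73-\frac43\kappa$ |
| $Kn\omega^2DNN'$ | $\frac{113}{720}-\frac1{12}\kappa$ |
| $K(K+1)nNN'/\omega^2$ | $32-\frac{32}3\kappa-16\ln2$ |
| $K(K+1)nDNN'$ | $\frac23\kappa-\frac{11}9$ |
| $K\omega^2D^2N'$ | $\frac16\kappa-\frac14$ |
| $K^2\omega^2DNN'$ | $\frac{23}{36}-\frac13\kappa$ |
| $K(K+1)D^2N'$ | $4\ln2-\frac43\kappa$ |
| $KD^2D'$ | $\frac23-\frac29\kappa$ |
| $KNDD'$ | $\frac43+\frac89\kappa-4\ln2$ |
| $K(K+1)NDD'$ | $\frac83\kappa-4$ |
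| $K\omega^2NDD'$ | $\frac23-\frac13\kappa$ |
| $K\omega^2N^2D'$ | $\frac56\kappa-2\ln2-\frac1{12}$ |
| $K\omega^4N^2D'$ | $\frac{341}{480}-\frac38\kappa$ |
| $K^2NDD'(1-2\omega^2/R)$ | $\frac{13}9\kappa-\frac{41}{18}$ |
| $K(K+1)\,r\cdot k\,N^2D'$ | $4\ln2-\frac43\kappa-\frac23$ |
| $KND(\omega^{-2}-2/R)X$ | $32\ln2-\frac{68}3$ |
| $K\,r\cdot k\,NDD'$ | $\frac{13}6-\frac{11}9\kappa$ |
| $r\cdot k\,ND'$ | $\frac12-\frac13\kappa$ |
| $KNDD'_h$ | $0.117$ |
| $K\omega^2N^2D'_h$ | $0.029$ |
| $K\omega^2NDD'_h$ | $0.050$ |
| $KnN'D_h/R$ | $-0.069$ |
| $r\cdot k\,D_hD'/R$ | $-0.082$ |

For the entry containing $X$ it is easiest to integrate over $k$ first, which gives $\langle KX\rangle=2-2\sqrt{1+\omega^2}$.

We also need $\langle K\ell(1,H)\rangle=1.496$ and $\langle K\partial_H\ell(1,H)\rangle=0.159$.

The unweighted abelian diagrams of Eq. (11), in the order given there, have

$$
\langle KP_4\rangle=\tfrac16,\ -\tfrac{14}9,\ \tfrac{23}{90},\qquad\langle KP_t\rangle=16\ln2-\tfrac{34}3,\ \ 32\ln2-\tfrac{64}3,\ \ 16\ln2-\tfrac{32}3 .
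$$

## Appendix B: Higgsino-like dark matter

For a Majorana mass eigenstate with $Y\ne0$, the amplitude has a $W$ part proportional to $C-Y^2$ and a $Z$ part proportional to $Y^2$. The $W$ part is corrected by $\delta_0$ and $\delta_2$ as above.

At $g'=0$ the $Z$ part differs only through the third-generation loop. We normalize its lowest order with $g_Z^2=4\sqrt2G_Fm_Z^2$. The $\rho$ parameter then adds $3T/4$ to $\delta_W$, and $\sigma_t$ is replaced by

$$
-\tfrac12-\tfrac12(1-T/s)\sqrt{1-4T/s}\;\theta(s-4T).
$$

The two $t$-$b$ entries of Table 1 become $0.013$ and $\frac12-7.258$. Hence

$$
\delta_2^Z=\delta_2+2\left(\tfrac34T+0.013-0.059\right)=2.94,
$$

$$
\delta_0^Z=\delta_0+\tfrac34T+\tfrac12-7.258+9.276=-0.60 .
$$

For the Higgsino, the $Z$ part of the twist-2 coefficient thus rises by 0.8%, and that of the scalar coefficient falls by 0.2%.

## References

[1] M. Cirelli, N. Fornengo and A. Strumia, hep-ph/0512090.

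[2] J. Hisano, S. Matsumoto, M. M. Nojiri and O. Saito, hep-ph/0407168.

[3] J. Hisano, K. Ishiwata and N. Nagata, arXiv:1004.4090 and 1007.2601; with T. Takesako, arXiv:1104.0228.

[4] R. J. Hill and M. P. Solon, arXiv:1111.0016, 1401.3339 and 1409.8290.

[5] J. Hisano, K. Ishiwata and N. Nagata, arXiv:1504.00915.

[6] C.-Y. Chen, R. J. Hill, M. P. Solon and A. M. Wijangco, arXiv:1801.08551; Q. Chen and R. J. Hill, arXiv:1912.07795; Q. Chen, G.-J. Ding and R. J. Hill, arXiv:2309.02715.

[7] J. Ellis, N. Nagata, K. A. Olive and J. Zheng, arXiv:2305.13837; S. Bisal, A. Chatterjee, D. Das, S. A. Pasha and R. Puri, arXiv:2607.20588.

[8] Y. Yamada, arXiv:0906.5207; M. Ibe, S. Matsumoto and R. Sato, arXiv:1212.5989.

[9] D. Buttazzo, M. Duch, P. P. Giardino and A. Strumia, arXiv:2606.18335.

[10] G. Cuomo, Z. Komargodski, M. Mezei and A. Raviv-Moshe, arXiv:2202.00040; M. Beccaria, S. Giombi and A. A. Tseytlin, arXiv:2202.10028.

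[11] L. F. Abbott, M. T. Grisaru and R. K. Schaefer, Nucl. Phys. B229 (1983) 372; A. Denner, G. Weiglein and S. Dittmaier, hep-ph/9410338.

[12] B. A. Kniehl and M. Spira, hep-ph/9505225; A. Pilaftsis, hep-ph/9711420.

[13] J. G. M. Gatheral, Phys. Lett. B133 (1983) 90; J. Frenkel and J. C. Taylor, Nucl. Phys. B246 (1984) 231.

[14] A. Sirlin, Phys. Rev. D22 (1980) 971.

[15] J. Bernabéu, L. G. Cabral-Rosetti, J. Papavassiliou and J. Vidal, hep-ph/0008114.

[16] A. Erdas and G. Feldman, Nucl. Phys. B343 (1990) 597; A. V. Kuznetsov, N. V. Mikheev, G. G. Raffelt and L. A. Vassilevskaya, hep-ph/0505092.
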